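\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{setup}[theorem]{Set-up}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\htop}{h_{\rm top}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\Ine}{Ine}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Km}{Km}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\title[Inertia groups of positive entropy]{Short proofs of Oguiso's theorems
on inertia groups of positive entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
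Answering a question of Dolgachev, Oguiso found automorphisms of positive
entropy fixing a smooth rational curve pointwise on several K3 surfaces and on
a rational surface. We give short proofs of his four theorems. In the
projective cases the automorphism is built from one Mordell--Weil translation
and one symmetry of finite order, and a trace shows that its entropy is
positive.
\end{abstract}

\maketitle

\section{Introduction}

All surfaces are complex. We give new proofs of Theorems \ref{thm1},
\ref{thm2}, \ref{thm3} and \ref{thm4} below, which are the main results of
Oguiso's paper \cite{Og17}.

The {\it decomposition group} and the {\it inertia group} of a curve $C$ on a
surface $V$ are
$$\Dec(C) := \{f \in \Aut(V) \mid f(C) = C\}, \qquad
\Ine(C) := \{f \in \Dec(C) \mid f|_C = id_C\}.$$
We write $\htop(f)$ for the topological entropy of $f$. The following question
of Dolgachev is recorded in \cite{Og17}, together with his own example, the
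double cover of a classical Coble surface.

\begin{question}
Which further projective K3 surfaces contain a smooth rational curve $C$ with
$\htop(f) > 0$ for some $f \in \Ine(C)$?
\end{question}

Oguiso's first answer is given by Kummer surfaces of product type.

\begin{theorem}\label{thm1}
Let $E$ and $F$ be any elliptic curves. Then $S = \Km(E \times F)$ contains a
smooth rational curve $C$ such that
\begin{enumerate}
\item[(a)] $\Ine(C)$ has an element of positive entropy;
\item[(b)] $[\Dec(C) : \Ine(C)] = \infty$.
\end{enumerate}
When $E$ and $F$ are not isogenous, the same curve also satisfies
\begin{enumerate}
\item[(c)] $\Dec(C)$ has finite index in the full automorphism group.
\end{enumerate}
\end{theorem}

Put $\zeta_3 = e^{2\pi i/3}$ and $E_3 = \C/\Z[\zeta_3]$. Let $S_3$ be the K3
surface obtained by minimally resolving
$(E_3 \times E_3)/\langle(\zeta_3, \zeta_3^{-1})\rangle$.

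\begin{theorem}\label{thm2}
Some smooth rational curve $C \subset S_3$ satisfies {\rm (a)}, {\rm (b)} and
{\rm (c)}.
\end{theorem}

A quotient of $S_3$ gives a rational example. It is not a Coble surface, since
$|-2K|$ is non-empty on those.

\begin{theorem}\label{thm3}
There is a smooth projective rational surface $W$, containing a smooth
rational curve which satisfies {\rm (a)}, {\rm (b)} and {\rm (c)}, such that
$|-K_W| = |-2K_W| = \emptyset$ and $|-3K_W|$ has exactly one member.
\end{theorem}

The last example is not projective.

\begin{theorem}\label{thm4}
There is a K3 surface $S$ of algebraic dimension $0$ with smooth rational
curves $C$ and $C'$ such that
\begin{enumerate}
\item $\Aut(S) = \Dec(C) = \Ine(C)$, and this group has an element of positive
entropy;
\item $\Aut(S) = \Dec(C')$ and $\Ine(C') = \{id_S\}$.
\end{enumerate}
\end{theorem}

In \cite{Og17}, property (a) is proved by contradiction from two elliptic
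fibrations and the structure theorem for groups of null entropy
\cite[Theorem 2.1]{Og07}, which rests on theorems of Kronecker, Burnside and
Lie. The later criteria of Oguiso and Yu \cite{OY19} cover many more surfaces,
but use the same theorem together with a Tits alternative. We need neither. We
take one translation $u \in \Ine(C)$ of an elliptic fibration and an evident
symmetry $s \in \Dec(C)$ of order $n = 2$ or $3$. The trace of $u^k s$ on the
N\'eron--Severi lattice is a quadratic polynomial in $k$, so
$$f = (u^k s)^n \in \Ine(C)$$
has positive entropy for every large $k$ (Section \ref{sect3}).

The other steps become shorter too. Theorems \ref{thm1} and \ref{thm2} get a
single proof (Section \ref{sect4}). There (c) comes from the fact that an
automorphism of $\P^1$ with three fixed points is trivial, in place of the
Torelli theorem and the finiteness of the canonical representation. Theorem
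\ref{thm3} follows by pulling back along a finite cover, without the
Dinh--Nguyen comparison of dynamical degrees (Section \ref{sect5}). For Theorem
\ref{thm4}, Oguiso quotes a surface from \cite{Og10}, whose construction needs
an existence theorem of Gross and McMullen for lattice isometries. We follow
the plan of \cite{Og10}, but with an explicit $4 \times 4$ matrix (Section
\ref{sect6}).

Several ingredients are borrowed. The singular fibers and sections in Section
\ref{sect4}, their use for (b), the choice of a trivalent curve as $C$, and the
surface $W$ all come from \cite{Og17}. Growth of traces is a classical way to
find loxodromic elements in Kleinian groups \cite[Section 5.1]{Be83}; see
\cite[Lemma 2.5]{CG13} for ${\rm SU}(2,1)$. Polynomial traces also occur in one
step of the proof of the structure theorem \cite[Proposition 2.6]{Og07}. The
matrix in Section \ref{sect6} comes from McMullen's work on automorphisms of
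complex tori \cite{Mc02}, \cite{Mc11}.

\section{Notation and standard facts on K3 surfaces}\label{sect2}

This section lists the textbook results that we quote. The intersection form is
written $(x,y)$. A divisor and its class are denoted by the same letter, and
automorphisms act on classes by push-forward.

\smallskip
\noindent{\bf Entropy} (Gromov--Yomdin; see \cite{Ca14}). For an automorphism
$f$ of a compact K\"ahler surface $X$, $\htop(f)$ is the logarithm of the
spectral radius of $f$ on $H^2(X,\R)$. If $X$ is projective, $H^2(X,\R)$ may be
replaced by $\NS(X)_\R$.

\smallskip
\noindent{\bf Elliptic fibrations} (\cite[Section 3]{PS71},
\cite[Section 9]{Ko63}). A divisor $D$ of Kodaira type $IV^*$ or $III^*$ on a
projective K3 surface $X$ is a fiber of a genus one fibration $X \to \P^1$. The
sections are the irreducible curves $O$ with $(O,D) = 1$. Given two sections
$O$ and $P$, the fiberwise translation taking $O$ to $P$ extends to an
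automorphism of $X$. If $O$ and $P$ meet the same component $B$ of $D$, this
automorphism preserves $B$. It acts by $z \mapsto z + a$ on the affine line
obtained from $B$ by removing the other components of $D$.

\smallskip
\noindent{\bf Periods} (\cite[Chapter VIII, 11.1 and 14.2]{BHPV04}; used only
in Section \ref{sect6}). Let $\Lambda$ be an even unimodular lattice of
signature $(3,19)$, and let $\omega \in \Lambda_\C$ satisfy
$(\omega,\omega) = 0$ and $(\omega,\overline{\omega}) > 0$. Then there is a K3
surface $S$ with $H^2(S,\Z) = \Lambda$ and $H^{2,0}(S) = \C\omega$. An isometry
of $\Lambda$ preserving $\C\omega$, the positive cone and the set of effective
classes is induced by a unique automorphism of $S$.

\smallskip
We also use two obvious remarks. First, two smooth rational curves on a K3
surface coincide if their intersection number is negative, in particular if
they have the same class. Second, an automorphism lies in $\Ine(C)$ if it
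preserves $C \simeq \P^1$ and each of three mutually disjoint curves meeting
$C$ once. We call this the {\it three point rule}.

\section{Complex dynamics arising from one elliptic fibration}\label{sect3}

Proposition \ref{prop31} contains all the dynamics needed in the projective
cases.

\begin{setup}\label{setup}
$X$ is a projective K3 surface, $D \subset X$ is a divisor of type $IV^*$ or
$III^*$, and $C$ is the component of $D$ which meets three others. Two disjoint
sections $O$ and $P$ meet the same component $B$ of $D$, and $t$ is the
translation taking $O$ to $P$. Finally, $s \in \Dec(C)$ has finite order $n$
and satisfies $(sD, D) > 0$.
\end{setup}

\begin{proposition}\label{prop31}
In Set-up \ref{setup}:
\begin{enumerate}
\item $t \in \Dec(B)$, and $t|_B$ has infinite order.
\item There is a power $u$ of $t$ such that, for all large $k$, the
automorphism $f = (u^k s)^n$ lies in $\Ine(C)$ and has positive entropy.
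\end{enumerate}
\end{proposition}

\begin{proof}
On $B$, the map $t$ is $z \mapsto z + a$ and sends $O \cap B$ to $P \cap B$.
These points differ, so $a \ne 0$. This gives (1). It also gives
$t^m O \ne O$ for all $m \ge 1$.

Let $e \in \NS(X)$ be the class of $D$, so that $te = e$, $(e,e) = 0$ and
$(e,O) = 1$. By the Hodge index theorem the lattice $e^\perp/\Z e$ is negative
definite. Hence some power $u = t^m$ with $m \ge 1$ acts trivially on it. The
endomorphism $N := u - 1$ of $\NS(X)$ then satisfies
\begin{equation}\label{flag}
N(\NS(X)) \subset e^\perp, \qquad N(e^\perp) \subset \Z e, \qquad Ne = 0,
\end{equation}
where the first inclusion holds because $(ux,e) = (ux,ue) = (x,e)$.

A component $R$ of $D$ lies in $e^\perp$. Thus $(uR,R) = (R,R) = -2$ by
\eqref{flag}, and $uR = R$. By the three point rule $u \in \Ine(C)$. Therefore
$f|_C = (s|_C)^n = id_C$ for every $k$.

By \eqref{flag}, we have $N^3 = 0$, $N^2(e^\perp) = 0$ and $N^2 O = ce$ for
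some integer $c$. Since $x - (x,e)O \in e^\perp$, it follows that
$$N^2 x = c\,(x,e)\,e \qquad \text{for all } x \in \NS(X).$$
Intersect $ce = u^{-1}N^2 O = uO - 2O + u^{-1}O$ with $O$. As $uO \ne O$, we
get $c = 2(uO,O) + 4 \ge 4$. Expanding $u^k = (1+N)^k$, we find
$$\tr(u^k s) = \tr(s) + k \tr(Ns) + \binom{k}{2}\, c\,(se,e).$$
For large $k$ this exceeds the rank of $\NS(X)$. Then $u^k s$ has an eigenvalue
of absolute value greater than $1$, and so has $f$.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sect4}

We treat the two surfaces together. For Theorem \ref{thm1} put
$(n, \zeta, r) = (2, -1, 4)$. For Theorem \ref{thm2} put
$(n, \zeta, r) = (3, \zeta_3, 3)$ and $E = F = E_3$. In both cases our surface
$S$ is the minimal resolution of $(E \times F)/\langle\tau\rangle$, where
$\tau(x,y) = (\zeta x, \zeta^{-1}y)$.

The fixed points of $\zeta$ form subgroups $\{a_1, \dots, a_r\} \subset E$ and
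$\{b_1, \dots, b_r\} \subset F$ of exponent $n$. The curves
$\{a_i\} \times F$ and $E \times \{b_j\}$ give mutually disjoint smooth
rational curves $F_i$ and $G_j$ on $S$. The point $(a_i,b_j)$ gives a
singularity of type $A_{n-1}$, whose resolution is a chain of $n-1$ smooth
rational curves joining $G_j$ to $F_i$. Let $C_{ij}$ be the curve of this chain
which meets $G_j$, and $C'_{ij}$ the one which meets $F_i$. Thus
$C_{ij} = C'_{ij}$ if $n = 2$. As in \cite{Og17}, all these curves are called
{\it visible}. We take
$$C := G_1.$$

\begin{proposition}\label{prop41}
The curve $C$ satisfies {\rm (a)} and {\rm (b)}.
\end{proposition}

\begin{proof}
Define a divisor of type $IV^*$ or $III^*$, with trivalent component $C$, by
$$D := \begin{cases}
3G_1 + \sum_{i=1}^{3} (2C_{i1} + F_i) & (n = 2),\\[3pt]
4G_1 + 2C_{31} + \sum_{i=1}^{2} (3C_{i1} + 2C'_{i1} + F_i) & (n = 3).
\end{cases}$$
The curves $O := C'_{12}$ and $P := C'_{13}$ are disjoint sections meeting
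$B := F_1$. The translation of $E \times F$ by $(a_r - a_1, 0)$ commutes with
$\tau$ and induces an element $s \in \Dec(C)$ of order $n$. The divisor $sD$
contains the curve $sC'_{11} = C'_{r1}$, which meets $D$ and is not a component
of $D$. As $D$ is nef, $(sD,D) > 0$. So we are in Set-up \ref{setup}, and
Proposition \ref{prop31} (2) gives (a).

Exchanging the roles of $E$ and $F$ exchanges $F_1$ and $G_1$. The same
construction then gives a translation $t'$ for which $B = C$. By Proposition
\ref{prop31} (1), $t'$ has infinite order in $\Dec(C)/\Ine(C)$. This is (b).
\end{proof}

Let $g \in \Aut(S)$ be the automorphism of order $n$ induced by
$(x,y) \mapsto (x, \zeta y)$. It preserves every $F_i$, every $G_j$ and every
chain, hence every visible curve. The next proposition finishes the proof of
both theorems.

\begin{proposition}\label{prop42}
Suppose that $n = 3$, or that $E$ and $F$ are not isogenous. Then $g$ acts
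trivially on $\NS(S)$, and $C$ satisfies {\rm (c)}.
\end{proposition}

\begin{proof}
The space $\NS(S)_\Q$ is the sum of $\NS(E \times F)_\Q^{\tau}$ and the span of
the exceptional curves. The quotient of $\NS(E \times F)$ by the classes of the
two factors is $\Hom(E,F)$, on which $\tau$ acts by
$\phi \mapsto \zeta^{-1}\phi\,\zeta^{-1} = \zeta^{-2}\phi$. Under either
hypothesis only $\phi = 0$ is invariant. So the visible curves span
$\NS(S)_\Q$, and $g$ acts trivially on $\NS(S)$.

In particular, $g$ preserves every smooth rational curve on $S$. For any
$h \in \Aut(S)$, apply the three point rule to $g$, the curve $h(C)$ and the
three curves $h(C_{11})$, $h(C_{21})$, $h(C_{31})$. It shows that $g$ fixes
$h(C)$ pointwise. But $g \ne id_S$ fixes only finitely many curves pointwise.
So the orbit of $C$ under $\Aut(S)$ is finite, which is (c).
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{sect5}

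We keep the notation of Section \ref{sect4}, with $n = 3$, and first find the
fixed locus of $g$. The point $(x, \zeta y)$ lies in the $\tau$-orbit of
$(x,y)$ exactly when $\zeta x = x$ or $\zeta y = y$. In linear coordinates
centered at $(a_i,b_j)$, the resolution has the three charts
$$(x^3,\ y/x^2), \qquad (x^2/y,\ y^2/x), \qquad (x/y^2,\ y^3),$$
on which $g$ acts diagonally by $(1,\zeta)$, $(\zeta^2,\zeta^2)$ and
$(\zeta,1)$. So the fixed locus consists of the six curves $F_i$, $G_j$ and the
nine points $C_{ij} \cap C'_{ij}$, and $g$ acts as a scalar at these points.

Let $Y$ be the blow-up of $S$ at the nine points. Let $L \subset Y$ be the sum
of the nine exceptional curves, and put $R := \sum_i (F_i + G_i) \subset Y$.
The fixed locus of $g$ on $Y$ is the smooth divisor $L + R$. Hence
$$W := Y/\langle g \rangle$$
is smooth, and $\pi : Y \to W$ is a triple cover, totally ramified along
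$L + R$. The surface $W$ is birational to
$E/\langle\zeta\rangle \times F/\langle\zeta\rangle = \P^1 \times \P^1$, and
$\pi$ maps $C$ isomorphically onto a curve $\overline{C} \subset W$.

\begin{proposition}\label{prop51}
We have $|-K_W| = |-2K_W| = \emptyset$ and $|-3K_W| = \{\pi_*(L + 2R)\}$.
\end{proposition}

\begin{proof}
Put $Z := L + 2R$. From $L \sim K_Y \sim \pi^*K_W + 2(L+R)$ we get
$Z \sim -\pi^*K_W$, and so $\pi_*Z \in |-3K_W|$. Now let $M \in |-mK_W|$ with
$m \ge 1$. The components of $Z$ are disjoint curves of negative
self-intersection, so $mZ$ is the only member of $|mZ|$. Thus $\pi^*M = mZ$,
which determines $M$. Comparing multiplicities along $L$ gives $3 \mid m$.
\end{proof}

\begin{proposition}\label{prop52}
The curve $\overline{C}$ satisfies {\rm (a)}, {\rm (b)} and {\rm (c)}.
\end{proposition}

\begin{proof}
The group $\Aut(W)$ permutes the components of the unique member of $|-3K_W|$,
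and $\overline{C}$ is one of them. This gives (c).

Since $g$ preserves $D$, $O$ and $P$, the map $gtg^{-1}$ is again the fiberwise
translation taking $O$ to $P$. So $g$ commutes with $t$, and likewise with
$t'$. It commutes with $s$ already on $E \times F$. Hence $t'$ and
$f = (u^k s)^n$ lift to $Y$ and descend to $W$, where they act on
$\overline{C}$ as they do on $C$. Thus $t'$ gives (b), and $f$ gives an element
of $\Ine(\overline{C})$. By Proposition \ref{prop42}, $g$ acts trivially on
$\NS(Y) = \NS(S) \oplus \Z^9$. So $\pi^* : \NS(W)_\Q \to \NS(Y)_\Q$ is an
$f$-equivariant isomorphism. Every eigenvalue of $f$ on $\NS(S)$ therefore
occurs on $\NS(W)$, which gives (a).
\end{proof}

\section{Proof of Theorem \ref{thm4}}\label{sect6}

We use two even unimodular lattices. The first is $T := \bigwedge^2 \Z^4$ with
the wedge pairing, of signature $(3,3)$. The second is
$$\Gamma := \Big\{x \in \Z^{16} \Bigm| \sum x_i \text{ is even}\Big\}
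+ \Z\big(\tfrac12, \dots, \tfrac12\big), \qquad (x,y) = -\sum x_i y_i.$$
Its roots, that is, its vectors of square $-2$, are the $\pm e_i \pm e_j$ with
$i \ne j$. They form the root system $D_{16}$.

\begin{proposition}\label{prop61}
There is a K3 surface $S$ with $\NS(S) = \Gamma$ which has an automorphism of
positive entropy.
\end{proposition}

\begin{proof}
Let $A \in {\rm SL}_4(\Z)$ be the companion matrix of $x^4 + x + 1$. Then
$\Phi := \bigwedge^2 A$ is an isometry of $T$. Its eigenvalues form three pairs
$\mu^{\pm 1}$, and the three sums $\mu + \mu^{-1}$ are the roots of the
resolvent cubic $y^3 - 4y - 1$. This cubic is irreducible over $\Q$, with two
roots in $(-2,2)$ and one root greater than $2$. So $\Phi$ has real eigenvalues
$\lambda^{\pm 1}$ with $\lambda > 1$, and two non-real pairs on the unit
circle. A non-real eigenvalue is quadratic over a real cubic field, so the
characteristic polynomial of $\Phi$ is irreducible over $\Q$.

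The three pairs split $T_\R$ into three orthogonal planes. The plane of
$\lambda^{\pm 1}$ has signature $(1,1)$ and the other two are definite. Hence
one of them is positive definite. An eigenvector $\omega$ in its
complexification satisfies $(\omega,\omega) = 0$ and
$(\omega,\overline{\omega}) > 0$. The sublattice $T \cap \omega^\perp$ is
$\Phi$-invariant of rank less than $6$, so irreducibility gives
\begin{equation}\label{perp}
T \cap \omega^\perp = 0.
\end{equation}

Let $S$ be a K3 surface with $H^2(S,\Z) = \Gamma \oplus T$ and
$H^{2,0}(S) = \C\omega$. By \eqref{perp}, $\NS(S) = \Gamma$. The isometry
$id_\Gamma \oplus \Phi$ preserves $\C\omega$ and fixes every effective class.
It preserves the positive cone, because it multiplies a non-zero isotropic
vector of $H^{1,1}(S,\R)$ by $\lambda > 0$. So it is induced by an
automorphism, whose entropy is $\log\lambda > 0$.
\end{proof}

It remains to find $C$ and $C'$ on this surface. As $S$ is K\"ahler, a non-zero
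effective divisor has a non-zero class in $\Gamma$, hence negative square. So
every irreducible curve is a smooth rational $(-2)$-curve. The classes of these
curves are linearly independent: a relation would equate two effective divisors
without common component, and their class would have square $\ge 0$. In
particular $S$ has finitely many curves, and its algebraic dimension is $0$.

By Riemann--Roch, each root or its negative is effective. So the curves form a
base of the root system $D_{16}$. After changing the marking by an element of
the Weyl group, they are
$$e_1 - e_2,\ \ \dots,\ \ e_{15} - e_{16},\ \ e_{15} + e_{16}.$$
The only non-trivial symmetry of this Dynkin diagram is the sign change of
$e_{16}$, which moves $(\frac12, \dots, \frac12)$ out of $\Gamma$. Hence every
automorphism of $S$ preserves every curve. Let $C$ be the curve of class
$e_{14} - e_{15}$, and let $C'$ be one of its three neighbors. The three point
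rule gives $\Aut(S) = \Ine(C)$. Together with Proposition \ref{prop61}, this
proves (1).

Finally, let $h \in \Ine(C')$. It fixes both $C$ and $C'$ pointwise, and these
curves meet transversally. So the differential of $h$ at $C \cap C'$ is the
identity, and $h$ fixes the $2$-form $\omega$. Then
$hx - x \in T \cap \omega^\perp = 0$ for all $x \in T$. As $h$ preserves every
curve, it also acts trivially on $\Gamma$. Thus it acts trivially on
$H^2(S,\Z)$, and $h = id_S$. This proves (2), and Theorem \ref{thm4} follows.
\qed

\begin{thebibliography}{BHPV04}

\bibitem[BHPV04]{BHPV04} W. Barth, K. Hulek, C. Peters, A. Van de Ven,
{\it Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem[Be83]{Be83} A. F. Beardon, {\it The geometry of discrete groups},
Graduate Texts in Math. 91, Springer, 1983.

\bibitem[Ca14]{Ca14} S. Cantat, {\it Dynamics of automorphisms of compact
complex surfaces}, in: Frontiers in complex dynamics, Princeton Univ. Press,
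2014.

\bibitem[CG13]{CG13} H. Cunha, N. Gusevskii, {\it A note on trace fields of
complex hyperbolic groups}, arXiv:1303.1701.

\bibitem[Ko63]{Ko63} K. Kodaira, {\it On compact analytic surfaces II},
Ann. of Math. 77 (1963), 563--626.

\bibitem[Mc02]{Mc02} C. T. McMullen, {\it Dynamics on K3 surfaces: Salem
numbers and Siegel disks}, J. Reine Angew. Math. 545 (2002), 201--233.

\bibitem[Mc11]{Mc11} C. T. McMullen, {\it K3 surfaces, entropy and glue},
J. Reine Angew. Math. 658 (2011), 1--25.

\bibitem[Og07]{Og07} K. Oguiso, {\it Automorphisms of hyperk\"ahler manifolds
in the view of topological entropy}, Contemp. Math. 422 (2007);
arXiv:math/0407476.

\bibitem[Og10]{Og10} K. Oguiso, {\it The third smallest Salem number in
automorphisms of K3 surfaces}, Adv. Stud. Pure Math. 60 (2010);
arXiv:0905.2396.

\bibitem[Og17]{Og17} K. Oguiso, {\it A few explicit examples of complex
dynamics of inertia groups on surfaces -- a question of Professor Igor
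Dolgachev}, arXiv:1704.03142.

\bibitem[OY19]{OY19} K. Oguiso, X. Yu, {\it Coble's question and complex
dynamics of inertia groups on surfaces}, arXiv:1904.00175.

\bibitem[PS71]{PS71} I. I. Piatetski-Shapiro, I. R. Shafarevich, {\it A Torelli
theorem for algebraic surfaces of type K3}, Math. USSR Izv. 5 (1971), 547--588.

\end{thebibliography}

\end{document}
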